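# Many models from the order property for infinite tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\psi\in L_{\chi^+,\omega}$ have the order property for tuples of infinite length $\partial$. Shelah gave conditions under which $\psi$ has $2^\lambda$ models of size $\lambda\ge\chi$. At $\lambda=\chi$ they all require $\lambda^\partial<2^\lambda$. We remove this requirement in ZFC for every $\lambda\ge\beth_\omega(\partial)$ and for every successor of a regular cardinal above $\partial$. For the other $\lambda$ we replace cardinal powers by covering numbers. We also show that the lower bound $\lambda\ge\partial^{++}$ is optimal. Under GCH this determines exactly when the order property forces $2^\lambda$ non-isomorphic reducts.

## 1. Introduction

Let $\chi$ be infinite, and let $\tau\subseteq\tau_1$ be finitary vocabularies of size at most $\chi$. A sentence $\psi\in L_{\chi^+,\omega}(\tau_1)$ has the *order property for $\partial$-tuples* if there is $\varphi(\bar x,\bar y)\in L_{\chi^+,\omega}(\tau)$, with $\bar x,\bar y$ of length $\partial$, such that models of $\psi$ contain arbitrarily long sequences with
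$$\varphi(\bar a_\alpha,\bar a_\beta)\iff\alpha<\beta .$$
Subformulas may have infinitely many free variables, as in $\exists z\bigwedge_i R_i(x_i,y_i,z)$. (For Boolean combinations of formulas with finitely many free variables, the Erdős–Rado theorem reduces the problem to finite $\partial$.)

Write $I_\tau(\lambda,\psi)$ for the number of isomorphism types of $\tau$-reducts of models of $\psi$ of size $\lambda$. We omit $\tau$ when $\tau=\tau_1$.

### Previous results

The best result known to me is Shelah's [1, Theorem 0.1], which continues [2, Chapter III] and Grossberg–Shelah [3]. All comparisons with [1], and its numbering, refer to the 2016 version. The theorem states that, for $\lambda\ge\chi$, the order property gives $I(\lambda,\psi)=2^\lambda$ in each of these cases:

- **(S1)** $\partial$ is finite and $\lambda\ge\aleph_1$;
- **(S2)** $\lambda=\lambda^\partial\ge\partial^++\aleph_1$;
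- **(S3)** $\lambda>\chi+\partial^+$;
- **(S4)** $\lambda^{\partial^+}<2^\lambda$.

The proof of (S2) uses $\lambda>\partial^+$. The proof of (S3) quotes [1, 3.25(1)], which also assumes $\lambda>\chi^\partial$ or $\lambda^\partial<2^\lambda$. Further criteria appear in [1, 3.22], but none applies when $\lambda=\chi$ and $\lambda^\partial=2^\lambda$.

### New results

Let $\operatorname{cf}[\lambda]^\nu$ denote the cofinality of $([\lambda]^\nu,\subseteq)$.

**Theorem 1.1.** *Let $\partial$ be infinite, let $\psi$ have the order property for $\partial$-tuples, and let $\lambda\ge\chi+\partial^{++}$. Then $I_\tau(\lambda,\psi)=2^\lambda$ in each of the following cases:*

- **(A)** $\lambda>\chi$;
- **(B)** $\lambda\ge\beth_\omega(\partial)$;
- **(C)** $\operatorname{cf}[\lambda]^\nu<2^\lambda$ *for some regular $\nu$ with $\partial<\nu<\lambda$; in particular, whenever $\lambda$ is the successor of a regular cardinal;*
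- **(D)** $\operatorname{cf}\lambda>\partial$ *and* $\operatorname{cf}[\lambda]^\partial<2^\lambda$.

Cases (B), (C) and (D) are new. Case (C) contains (S4), and (D) contains (S2) for $\lambda>\partial^+$. Case (A) is the statement (S3), proved here without additional hypotheses.

For example, take $\partial=\aleph_0$. Case (B) covers $\lambda=\chi=\beth_\omega$, where ZFC proves that none of (S1)–(S4) applies. Case (C) covers $\lambda=\chi=\aleph_2$ regardless of cardinal arithmetic.

**Theorem 1.2.** *The bound $\partial^{++}$ is optimal.*

1. *Some sentence of $L_{\omega_1,\omega}$ has the order property for $\aleph_0$-tuples and is categorical in $\aleph_0$ and $\aleph_1$.*
2. *For every infinite $\partial$ there are $\tau$ and $\psi\in L_{\partial^+,\omega}$ with the order property for $\partial$-tuples and $I_\tau(\partial,\psi)=I_\tau(\partial^+,\psi)=1$.*
3. *If $2^\partial=\partial^+$, some $\psi\in L_{\partial^{++},\omega}$ has the order property for $\partial$-tuples and $I(\partial^+,\psi)\le\partial$.*

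Thus (S2) needs the restriction $\lambda>\partial^+$ used in its proof. As printed, it fails at $\aleph_1$ under CH.

**Corollary 1.3.** *Let $\aleph_0\le\partial\le\chi\le\lambda$. Assume that $\lambda>\chi$, or $\lambda\ge\beth_\omega(\partial)$, or $\lambda$ is the successor of a regular cardinal, or $2^\mu<2^\lambda$ for all $\mu<\lambda$. Then the order property for $\partial$-tuples implies $I_\tau(\lambda,\psi)=2^\lambda$ for all $\tau,\psi$ if and only if $\lambda\ge\partial^{++}$. Under GCH this covers every triple $(\partial,\chi,\lambda)$.*

I do not know whether $\lambda\ge\chi+\partial^{++}$ alone suffices in ZFC. In any remaining case, $\lambda=\chi<\beth_\omega(\partial)$, the cardinal $\lambda$ is a limit or the successor of a singular, and $2^\mu=2^\lambda$ for some $\mu<\lambda$.

### Method

Shelah bounds the number of order invariants that occur in one model by counting its $\partial$-tuples. This gives nothing when $\lambda^\partial=2^\lambda$. We pass instead to a minimal unstable subformula. Unless it is atomic, it has the form $\exists z\,\Theta$ with $\Theta$ stable. Its witnesses are single elements, and they can be counted. The main step, Lemma 4.2, shows that two skeletons with suitable witnesses in common have the same invariant, even if they have no infinite tuple in common.

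**Conventions for §§2–6.** Put $\kappa=\partial^+$. Replacing $\chi$ by $\chi+\kappa$ preserves the hypotheses of Theorem 1.1, so assume $\kappa\le\chi$. *Small* means of size at most $\partial$, and all tuples are small. *Increasing* means strictly increasing. The reverse of an order $X$ is $X^*$. Products of orders are lexicographic, with the first coordinate dominant.

## 2. Reduction to finite witnesses

**Proposition 2.1.** *There are $\tau$-formulas $\Theta(\bar z,\bar x,\bar y)$ and $\rho(\bar x,\bar y)\equiv\exists\bar z\,\Theta$, with $\bar z$ finite and $\bar x,\bar y$ small, and a functor $I\mapsto M(I)$ from linear orders and increasing maps to $\tau$-reducts of models of $\psi$ and embeddings, with the following properties. For $u\subseteq I$ we identify $M(u)$ with its image in $M(I)$.*

- **(F1)** *$|I|\le|M(I)|\le|I|+\chi$, and every element of $M(I)$ lies in $M(u)$ for some finite $u\subseteq I$.*
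- **(F2)** *The induced embeddings preserve $\Theta$, $\rho$ and their negations.*
- **(F3)** *There are tuples $\bar a_t,\bar b_t$ from $M(\{t\})$ and finite tuples $c_{s,t}$ from $M(\{s,t\})$, respected by the induced embeddings, such that*
$$s<t\ \Longrightarrow\ \Theta(c_{s,t},\bar a_s,\bar b_t)\wedge\neg\rho(\bar a_t,\bar b_s).$$
- **(F4)** *If $\bar d$ is from $M(u)$, and $r,s\in I\setminus u$ are both below $t\in I$, then*
$$\Theta(c_{s,t},\bar a_s,\bar d)\iff\Theta(c_{r,t},\bar a_r,\bar d).$$

*Proof.* Add a unary predicate $P$ and unary functions $\bar F=(F_i)_{i<\partial}$. Let $\psi'$ be the conjunction of $\psi$ with
$$\forall v,w\in P\ \bigl(v\ne w\to(\varphi(\bar Fv,\bar Fw)\leftrightarrow\neg\varphi(\bar Fw,\bar Fv))\bigr).$$
This sentence has models with $P$ arbitrarily large. Indeed, a model with a $\varphi$-ordered sequence of length $(2^{\mu+\partial})^+$ has more than $\mu$ elements, and $\mu$ of them can code the first $\mu$ tuples.

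By the Morley–Chang theorem ([4, VII, §5]; also [1, 1.18(3)]), there is an Ehrenfeucht–Mostowski template in a vocabulary of size at most $\chi$ with the following property. For every infinite order $I$, its model satisfies $\psi'$ and is generated by a copy of $I$ inside $P$, indiscernible for quantifier-free formulas. Let $E(I)$ be the $\tau$-reduct. For finite $I$ we use generated substructures. This defines a functor $E$.

Call an order *thick* if every interval $(i,j)$, with $i<j$ in the order or at $\pm\infty$, has at least $\kappa$ points. An ordered field of size $\kappa$ is thick, and nonempty sums of thick orders are thick. Hence every small order extends to a thick order of size $\kappa$.

Call a formula $\eta$ *uniform* if, for every small order $u$ and every $\bar d$ from $E(u)$, the truth value of $\eta(\bar d)$ in $E(I)$ is the same for all thick $I\supseteq u$. We call this its *value in $u$*.

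Call $\eta$ *symmetric* if it is uniform and the following holds for every division of its variables into two parts and all small orders $u_0,p,q,u_1$:

> If $\bar a$ is from $E(u_0+p+u_1)$ and $\bar b$ is from $E(u_0+q+u_1)$, then $\eta(\bar a,\bar b)$ has the same value in $u_0+p+q+u_1$ as in $u_0+q+p+u_1$.

Atomic formulas are uniform. Negations and conjunctions of symmetric formulas are symmetric.

**Claim.** *If $\Theta(z,\bar v)$ is symmetric, then $\exists z\,\Theta$ is uniform.*

Let $I,J\supseteq u$ be thick, where $u$ is small and $\bar d$ is from $E(u)$. Suppose that $E(I)\models\Theta(c,\bar d)$, with $c\in E(w)$ and $w\subseteq I$ finite. By thickness, some increasing $g:w\to J$ fixes $w\cap u$ and maps $w\setminus u$ into $J\setminus u$. Pulling back from $J$ gives a second order on $u\cup w$, which agrees with the first on $u$ and on $w$. It suffices to show that $\Theta(c,\bar d)$ has the same value in both orders.

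Each such order is determined by the segments $K_r=\{i\in u:i<r\}$ for $r\in w\setminus u$. Let $K_r$ and $K'_r$ be the segments for the two orders. Starting with the least $r$, lower each $K_r$ in turn to $K_r\cap K'_r$. Each step moves one point $r\in w\setminus u$ across the adjacent convex set $K_r\setminus K'_r\subseteq u\setminus w$. Since $\Theta$ is symmetric, this does not change the value. The same procedure, started from the second order, ends at the same order. This proves the claim.

By the choice of $\psi'$, the formula $\varphi$ is not symmetric. Write it using $\neg,\bigwedge,\exists$, and let $\rho$ be a minimal subformula that is not symmetric. Then $\rho$ is atomic, or $\rho=\exists z\,\Theta$ with $\Theta$ symmetric. In either case $\rho$ is uniform.

Take data witnessing the failure of symmetry. Exchanging the names of the two parts if necessary, we may assume that $\rho(\bar a,\bar b)$ is true in $u_0+p+q+u_1$ and false in $u_0+q+p+u_1$. Choose thick orders $U_0\supseteq u_0$, $U\supseteq p+q$ and $U_1\supseteq u_1$ of size $\kappa$, and put
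$$M(I)=E(U_0+I\times U+U_1).$$
Let $\bar a_t,\bar b_t$ be the copies of $\bar a,\bar b$ that use the block $\{t\}\times U$. The displayed index order is always thick, so uniformity applies. Property (F1) is clear.

Suppose first that $\rho=\exists z\,\Theta$. Choose a witness for $\rho(\bar a_0,\bar b_1)$ in $M(\{0,1\})$, and let $c_{s,t}$ be its images. Uniformity gives (F2) and (F3).

For (F4), assume $s<r$. The tuple $c_{s,t}\bar a_s$ uses only $U_0$, $U_1$ and the blocks $s,t$. The tuple $\bar d$ uses neither block $s$ nor block $r$. Replacing $s$ by $r$ moves the small set of indices used in block $s$ across the indices used by $\bar d$ strictly between these two blocks. Thus (F4) is an instance of symmetry.

If $\rho$ is atomic, then $\bar x,\bar y$ are finite. Let $\Theta$ be $\bar z=\bar x\bar y\wedge\rho(\bar x,\bar y)$, and put $c_{s,t}=\bar a_s\bar b_t$. Then (F2) and (F3) hold, and both sides of (F4) say that $\bar d=\bar b_t$. ∎

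We use the same letter for an increasing map and the embedding it induces.

## 3. Unlinked orders

This section recasts Shelah's order invariants [1, 3.7–3.8] in the form we need.

A map $f:X\to\{0,1\}$ on a linear order is a *step function* if there is a small $u\subseteq X$ such that $f$ is constant on every convex set that misses $u$. If $\operatorname{cf}X\ge\kappa$, then $f$ has an eventual value $\lim f$.

A *gap* is a decomposition $X=L+R$ with $\operatorname{cf}L\ge\kappa$ and $\operatorname{cf}R^*\ge\kappa$. A step function is constant on the union of a nonempty final segment of $L$ and a nonempty initial segment of $R$. This constant is its *value at the gap*.

Orders $X,Y$ of cofinality at least $\kappa$ are *linked* if, after passing to nonempty final segments, there are $\varepsilon\in\{0,1\}$ and a function $F(x,y)$, a step function in each variable, such that
$$\lim_xF(x,y)=\varepsilon\ \text{ for all }y,\qquad \lim_yF(x,y)=1-\varepsilon\ \text{ for all }x.$$

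**Lemma 3.1.**

1. *Linked orders have the same cofinality.*
2. *Let $\theta>\kappa$ be regular, and let all $X_\alpha,Y_\alpha$ have cofinality at least $\kappa$. If $\sum_{\alpha<\theta}X_\alpha^*$ and $\sum_{\alpha<\theta}Y_\alpha^*$ are linked, then $X_\delta,Y_\delta$ are linked for all $\delta$ of cofinality $\kappa$ in some club of $\theta$.*
3. *For every $\lambda>\kappa$ there are orders $X_{\xi,\theta}$ of size $\lambda$ and cofinality $\theta$, for $\xi<2^\lambda$ and regular $\theta\in(\kappa,\lambda]$, such that $X_{\xi,\theta}$ and $X_{\zeta,\theta'}$ are not linked when $\xi\ne\zeta$.*

*Proof.* (1) If $\operatorname{cf}X>\operatorname{cf}Y$, then a single $x$ satisfies $F(x,y)=\varepsilon$ for cofinally many $y$, a contradiction. The other case is symmetric.

(2) Pick $x_\alpha\in X_\alpha$ and $y_\alpha\in Y_\alpha$. For every sufficiently large $\alpha$ there is $\beta(\alpha)<\theta$ such that $F(x,y_\alpha)=\varepsilon$ and $F(x_\alpha,y)=1-\varepsilon$ for all $x,y$ in summands beyond $\beta(\alpha)$. Let $\delta$ be a sufficiently large closure point of $\beta$, of cofinality $\kappa$.

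Both orders have a gap just before summand $\delta$. For $x\in X_\delta$, the value of $F(x,\cdot)$ at that gap is $\varepsilon$. For $y\in Y_\delta$, the value of $F(\cdot,y)$ is $1-\varepsilon$. Hence $F$ links $X_\delta$ and $Y_\delta$.

(3) We first find $2^\lambda$ pairwise unlinked orders $Z_\xi$ of size $\lambda$ and cofinality above $\kappa$.

If $\lambda$ is regular, split $\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}$ into stationary sets $S_i$, $i<\lambda$. For $A\subseteq\lambda$ take $\sum_{\alpha<\lambda}\gamma_\alpha^*$, where $\gamma_\alpha=\kappa^+$ if $\alpha\in\bigcup_{i\in A}S_i$, and $\gamma_\alpha=\kappa$ otherwise. These orders are pairwise unlinked by (1) and (2).

If $\lambda$ is singular, take regular $\lambda_j>\kappa$, $j<\operatorname{cf}\lambda$, increasing to $\lambda$. Let $(Z^j_\xi)_{\xi<2^{\lambda_j}}$ be the families just constructed. Put $\sigma=(\kappa+\operatorname{cf}\lambda)^+$. Choose $\pi:\sigma\to\operatorname{cf}\lambda$ taking each value on a stationary set of ordinals of cofinality $\kappa$. For $f\in\prod_j2^{\lambda_j}$ take
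$$\sum_{\alpha<\sigma}\bigl(Z^{\pi(\alpha)}_{f(\pi(\alpha))}\bigr)^*.$$
There are $2^\lambda$ such orders, and they are pairwise unlinked by (2).

Finally, put $X_{\xi,\theta}=\theta\times Z_\xi^*$ and apply (1) and (2) again. ∎

## 4. Comparing two presentations

A *presentation* of a model $M$ is an isomorphism $M(Y\times Q)\to M$, where $Y,Q$ are nonempty orders. We use it to identify the two models. We also identify $Y$ with $Y\times\{q_0\}$ for a fixed $q_0\in Q$.

For each $m\in M$, fix a finite *support* $\operatorname{sp}(m)\subseteq Y$ with $m\in M(\operatorname{sp}(m)\times Q)$. The support of a set or tuple is the union of the supports of its members.

For an infinite order $D$, let $D^{(\omega)}$ be the lexicographically ordered set of $\omega$-sequences from $D$ that are eventually equal to one fixed point. Then $|D^{(\omega)}|=|D|$ and $D\times D^{(\omega)}\cong D^{(\omega)}$. Such orders will serve as $Q$.

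**Lemma 4.1 (sliding).** *Let $\bar d$ be from $M(u)$, where $u=u_0+p+u_1\subseteq Y\times Q$. Let $e:p\to Q$ be increasing, and let $Z\subseteq Y$ be convex with $u_0<Z\times Q<u_1$. For $y\in Z$, let $\bar d_y$ be the image of $\bar d$ under the map that fixes $u_0\cup u_1$ and sends $i\in p$ to $(y,e(i))$.*

*For any $\bar f$ of suitable length, the truth value of $\rho(\bar f,\bar d_y)$ is constant on each convex subset of $Z$ that misses $\operatorname{sp}(\bar f)$. In particular, it is a step function of $y$. The same holds for $\rho(\bar d_y,\bar f)$.*

*Proof.* Let $y,y'$ lie in such a convex set. The map that fixes $u_0\cup u_1\cup(\operatorname{sp}(\bar f)\times Q)$ and sends each $(y,q)$ to $(y',q)$ is increasing. It fixes $\bar f$ and takes $\bar d_y$ to $\bar d_{y'}$. Apply (F2). ∎

The family $(\bar a_y)_{y\in Y}$ is a special case.

A *frame* in a presentation consists of points $s<t<x$ of $Y$, a gap $[t,x]=L+R$, and an increasing map $e:L\times Q\to Q$. For $y\in[t,x]$ define
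$$h_y(i)=\begin{cases}(y,e(i))&\text{if }i\in L\times Q,\\ i&\text{otherwise.}\end{cases}$$
For $y\in L$ this map is increasing on $Y\times Q$, so it acts on all of $M$. For $y\in R$ it is increasing on $(Y\setminus R)\times Q$, so it acts on $M((Y\setminus R)\times Q)$. The maps $h_y$ do not depend on $s$.

**Lemma 4.2 (comparison).** *Take frames in two presentations of the same model, marking everything about the second with primes. Assume:*

- **(T1)** *$c_{s,t}=c'_{s',t'}$ and $h_xc_{s,t}=h'_{x'}c'_{s',t'}$.*
- **(T2)** *$\operatorname{sp}'(\bar a_s)$ misses $L'\cup R'$, $\operatorname{sp}'(\bar b_t)$ misses $R'$, and $\operatorname{sp}'(\bar a_x)$ misses $L'$.*
- **(T3)** *$s\notin\operatorname{sp}(h'_{x'}\bar b_t)$.*
- **(T4)** *$\operatorname{sp}'(\bar a_r)$ misses $R'$ for cofinally many $r\in L$, and $\operatorname{sp}(h'_y\bar b_t)$ misses $R$ for cofinally many $y\in L'$.*

*Then $R^*$ and $(R')^*$ are linked.*

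*Proof.* For $y\in L'+R'$ put $\bar d_y=h'_y\bar b_t$, which is defined by (T2). For $r\in L+R$ let $F(r,y)$ be the truth value of $\rho(\bar a_r,\bar d_y)$. Lemma 4.1 applies to the variable $r$ in the first presentation and to $y$ in the second. Thus $F$ is a step function in each variable.

By (F3) we have $\neg\rho(\bar a_x,\bar b_t)$. For $y\in L'$, the map $h'_y$ fixes $\bar a_x$ by (T2), so $F(x,y)=0$. By (T4) and Lemma 4.1, cofinally many $y\in L'$ therefore satisfy $F(r,y)=0$ for all $r\in R$. Hence
$$F(r,\cdot)\text{ has value }0\text{ at the gap, for every }r\in R.\tag{1}$$

Next apply $h'_{x'}$ to $\Theta(c_{s,t},\bar a_s,\bar b_t)$. By (T1) and (T2), all entries are in its domain, and the result is
$$\Theta(c_{s,h_x(t)},\bar a_s,\bar d_{x'}).$$
By (T3) and (F4), we may replace $s$ here by any $r\in L\setminus\operatorname{sp}(\bar d_{x'})$. So $F(r,x')=1$ for all sufficiently large $r\in L$. By (T4) and Lemma 4.1, cofinally many $r\in L$ satisfy $F(r,y)=1$ for all $y\in R'$. Hence
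$$F(\cdot,y)\text{ has value }1\text{ at the gap, for every }y\in R'.\tag{2}$$

By (1) and (2), the restriction of $F$ to $R\times R'$ is the required link. ∎

## 5. Proof of cases (B), (C) and (D)

In each case we build models $M_\xi$ of size $\lambda$, for $\xi<2^\lambda$, from the orders $X_{\xi,\theta}$. Given a model $M$ with universe $\lambda$, we assign a code to each presentation of $M$ as some $M_\xi$. Equal codes will give equal indices $\xi$, by Lemmas 4.2 and 3.1(3).

The number of possible codes will be a fixed cardinal below $2^\lambda$. This cardinal then bounds the number of indices in each isomorphism class, so there are $2^\lambda$ classes. The opposite inequality holds because $|\tau|\le\lambda$.

### 5.1. Case (B)

We use Shelah's revised GCH theorem [5, Theorem 0.1]:

> Let $\mu$ be an uncountable strong limit cardinal and let $\lambda\ge\mu$. For every sufficiently large regular $\nu<\mu$ there is $\mathcal P\subseteq[\lambda]^\nu$ of size $\lambda$ such that every member of $[\lambda]^\nu$ is contained in a union of fewer than $\nu$ members of $\mathcal P$.

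Take $\mu=\beth_\omega(\partial)$, and fix three such regular cardinals $\partial<\nu_0<\nu_1<\nu_2$. Each $\nu_k$ has the following property.

$(*)$ If $|A|\le\lambda$, there is a family of at most $\lambda$ partial functions $\nu_k\to A$, each with unbounded domain, such that every function $\nu_k\to A$ extends one of them.

Indeed, regard $\nu_k\times A$ as a subset of $\lambda$. The graph of any function $\nu_k\to A$ meets some member of $\mathcal P$ in $\nu_k$ points, and that member has only $2^{\nu_k}\le\lambda$ subsets.

Let $\mathcal D_0$ witness $(*)$ for $\nu_0$ and the set of pairs of finite tuples from $\lambda$. Let $\mathcal D_1$ witness it for $\nu_1$ and $\mathcal D_0$. Let $\mathcal D_2$ witness it for $\nu_2$ and $\mathcal D_1$.

Let $S,T$ be disjoint copies of $\nu_0,\nu_1$, and put
$$Y=S+T+X_{\xi,\nu_2}^*,\qquad Q=Y^{(\omega)},\qquad M_\xi=M(Y\times Q).$$
Fix an isomorphism $e:Y\times Q\to Q$ and a decreasing coinitial sequence $(x_i)_{i<\nu_2}$ in $X^*_{\xi,\nu_2}$. Each triple $s\in S$, $t\in T$, $i<\nu_2$ gives a frame $s<t<x_i$, using the gap just after $T$ and the restriction of $e$.

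Given a presentation of $M$ as $M_\xi$, choose successively

- $p_{i,t}\in\mathcal D_0$ contained in the function $s\mapsto(c_{s,t},h_{x_i}c_{s,t})$;
- $q_i\in\mathcal D_1$ contained in the function $t\mapsto p_{i,t}$;
- $g\in\mathcal D_2$ contained in the function $i\mapsto q_i$.

The code is $g$. There are at most $\lambda$ codes.

Suppose two presentations have the same code $g$. We choose one triple $(i,t,s)$ and use it in both.

First choose $i\in\operatorname{dom}g$ so large that

- $R'$ misses $\operatorname{sp}'(\bar a_r\bar b_r)$ for all $r\in S+T$;
- $R$ misses $\operatorname{sp}(h'_y\bar b_t)$ for all $t\le y$ in $T$.

Here $h'_y$ is the map for frames with middle point $t$, which does not depend on $i$. The choice is possible because the supports involved have total size at most $\nu_1<\nu_2$.

Next choose $t\in\operatorname{dom}g(i)$ so large that $L'$ misses $\operatorname{sp}'(\bar a_{x_i})$ and all $\operatorname{sp}'(\bar a_s)$ for $s\in S$. This is possible because $\nu_0<\nu_1$.

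Finally choose $s\in\operatorname{dom}g(i)(t)$ outside the small set $\operatorname{sp}(h'_{x'_i}\bar b_t)$.

The common value $g(i)(t)(s)$ gives (T1), and our choices give (T2)–(T4). Hence the two indices are equal. This proves (B). ∎

### 5.2. Covering codes

A *covering code* for a frame is a sequence $(c,c^+,N_0,N_1,N_2,N_3,B)$, where the $N_k$ and $B$ are subsets of $M$, such that:

- **(C1)** $c=c_{s,t}$ and $c^+=h_xc$.
- **(C2)** $\bar a_s\subseteq N_0$, $\bar b_t\subseteq N_1$ and $\bar a_x\subseteq N_2$. The supports of $N_0,N_1,N_2$ miss $L\cup R$, $R$, $L$ respectively.
- **(C3)** $h_xN_1\subseteq N_3$ and $s\notin\operatorname{sp}(N_3)$.
- **(C4)** $\operatorname{sp}(B)$ misses $R$, and cofinally many $y\in L$ satisfy $\bar a_y\subseteq B$ and $h_yN_1\subseteq B$.

If frames in two presentations have the same covering code, then (C$k$) for both frames gives (T$k$), for $k=1,\dots,4$. For example, $h'_{x'}\bar b_t\subseteq h'_{x'}N_1\subseteq N_3$ gives (T3). So Lemma 4.2 applies.

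**Proposition 5.1.** *Let $\chi\le\lambda$, and let $\nu,\theta$ be regular with $\partial<\nu<\theta\le\lambda$. Let $\mathcal N\subseteq[\lambda]^{<\nu}$ and $\mathcal B\subseteq[\lambda]^{<\theta}$ be cofinal. For $\xi<2^\lambda$ and any order $K$, put*
$$Y_\xi=\nu+\theta\times(\nu+X_{\xi,\theta}^*),\qquad Q_\xi=Y_\xi^{(\omega)},\qquad M_\xi(K)=M((Y_\xi+K)\times Q_\xi).$$
*If $|M|=\lambda$, then at most $\lambda+|\mathcal N|+|\mathcal B|$ indices $\xi$ satisfy $M\cong M_\xi(K)$ for some $K$.*

*Proof.* Let $M$ have universe $\lambda$. For each tuple $\bar d$, fix $N(\bar d)\in\mathcal N$ containing it. Given a presentation as $M_\xi(K)$, we construct a covering code with all $N_k\in\mathcal N$ and $B\in\mathcal B$. All frames use restrictions of one isomorphism $e:Y_\xi\times Q_\xi\to Q_\xi$.

Let $S$ be the initial copy of $\nu$. The union of the sets $\operatorname{sp}(N(\bar a_s))$, $s\in S$, has size at most $\nu$. It therefore misses one of the $\theta$ summands. Write that summand as $T+X^*$, where $T\cong\nu$. We use the gap between $T$ and $X^*$, and write $h_{t,y}$ for the map $h_y$ of a frame with middle point $t\in T$.

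Make the following choices in order.

1. Choose $B\in\mathcal B$ containing $\bar a_t$, $N(\bar b_t)$ and $h_{t,y}N(\bar b_t)$ for all $t\le y$ in $T$. Their union has size at most $\nu$.
2. Choose $x\in X^*$ such that $R=\{y\in X^*:y\le x\}$ misses $\operatorname{sp}(B)$. This is possible because $|B|<\theta$. Put $N_2=N(\bar a_x)$.
3. Choose $t\in T$ strictly above $T\cap\operatorname{sp}(N_2)$. Put $N_1=N(\bar b_t)$, so that $N_1\subseteq B$.
4. Choose $N_3\in\mathcal N$ containing $h_{t,x}N_1$. Then choose $s\in S\setminus\operatorname{sp}(N_3)$ and put $N_0=N(\bar a_s)$.

Define $c,c^+$ by (C1). Then (C1)–(C4) hold, and $R^*$ is a final segment of $X_{\xi,\theta}$. So the code determines $\xi$, and there are at most $\lambda+|\mathcal N|+|\mathcal B|$ codes. ∎

**Proof of (C).** Take $\theta=\nu^+$ and a cofinal $\mathcal B\subseteq[\lambda]^\nu$ of size below $2^\lambda$. Enumerate each member of $\mathcal B$ in type $\nu$, and let $\mathcal N$ consist of the proper initial segments of these enumerations. Since $\nu$ is regular, $\mathcal N$ is cofinal in $[\lambda]^{<\nu}$. Apply Proposition 5.1 to the models $M_\xi(\emptyset)$.

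If $\lambda=\nu^+$, we can take for $\mathcal B$ the ordinals in $[\nu,\lambda)$. Then $|\mathcal B|=|\mathcal N|=\lambda$. ∎

**Proof of (D).** Fix a cofinal $\mathcal N\subseteq[\lambda]^{\le\partial}$ of size below $2^\lambda$. If $\lambda$ is regular, apply Proposition 5.1 with $\nu=\kappa$, $\theta=\lambda$, and $\mathcal B$ the set of ordinals below $\lambda$.

Suppose $\lambda$ is singular. Take $\lambda_j,\sigma,\pi$ as in the proof of Lemma 3.1(3), and put
$$Y=S+\sum_{\alpha<\sigma}Y_\alpha,\qquad S\cong\kappa,\qquad Y_\alpha=X^*_{\xi,\lambda_{\pi(\alpha)}^+}.$$
Let $Q=Y^{(\omega)}$ and $M_\xi=M(Y\times Q)$, and fix $e:Y\times Q\cong Q$. Consider a presentation as $M_\xi$ of a model with universe $\lambda$, and choose the sets $N(\bar d)\in\mathcal N$ as before. We construct a covering code whose entry $B$ is one of the $\lambda_j$.

For each $\alpha$, choose $y_\alpha\in Y_\alpha$ such that the support of the set $\lambda_{\pi(\alpha)}$ misses $\{y\in Y_\alpha:y\le y_\alpha\}$.

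If $\operatorname{cf}\delta=\kappa$, the part of $\operatorname{sp}(N(\bar a_{y_\delta}))$ below $Y_\delta$ lies below $Y_{\beta(\delta)}$ for some $\beta(\delta)<\delta$. By Fodor's lemma, for each $j$ there is a stationary set $T_j\subseteq\pi^{-1}(j)$ of such ordinals on which $\beta(\delta)$ is constant. Choose $\beta<\sigma$ above all these constants, and so large that $\operatorname{sp}(N(\bar a_s))$ lies below $Y_\beta$ for every $s\in S$.

Put $t=y_\beta$ and $N_1=N(\bar b_t)$. For $\alpha>\beta$, let $g_\alpha$ send each $i\in[t,\infty)\times Q$ to $(y_\alpha,e(i))$ and fix all other points. Small subsets of $\lambda$ are bounded, and $\sigma>\operatorname{cf}\lambda$. So for some $j$ the set
$$U=\{\alpha\in(\beta,\sigma):\ \bar a_{y_\alpha}\cup N_1\cup g_\alpha N_1\subseteq\lambda_j\}$$
is unbounded in $\sigma$. Choose a limit point $\delta$ of $U$ in $T_j$, so large that $\operatorname{sp}(N_1)$ lies below $Y_\delta$.

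Put $x=y_\delta$, $N_2=N(\bar a_x)$ and $B=\lambda_j$, and use the gap just before $Y_\delta$. For $\alpha\in U\cap\delta$, the maps $h_{y_\alpha}$ and $g_\alpha$ agree on $N_1$. Together with the choice of $y_\delta$, this gives (C4). Choose $N_3,s,N_0$ as in step 4 above, and define $c,c^+$ by (C1). The choices of $\beta$ and $\delta$ give (C2), and (C3) holds by construction.

There are at most $\lambda+|\mathcal N|<2^\lambda$ such codes, and each determines $\xi$. This proves (D). ∎

## 6. Proof of case (A)

**Lemma 6.1.** *If $\lambda\ge\partial^{++}$ and both (B) and (C) fail, then $2^\mu=2^\lambda$ for some $\mu<\lambda$.*

*Proof.* Since $\kappa<\lambda<\beth_\omega(\partial)$, there is $\mu\in[\kappa,\lambda)$ with $\lambda\le2^\mu$. The failure of (C) for $\nu=\kappa$ gives $2^\lambda\le\lambda^\kappa\le2^\mu$. ∎

Now let $\lambda>\chi$. By §5 and Lemma 6.1, we may assume that $\lambda$ is not the successor of a regular cardinal, and that $2^\mu=2^\lambda$ for some $\mu\in[\chi,\lambda)$. In particular $\lambda\ne\mu^{++}$, which leaves two cases.

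**Case 1: $\lambda>\mu^{++}$.** We reflect to a smaller cardinal, as in [1, 3.31]. Apply Proposition 5.1 at $\lambda_0=\mu^{++}$, with $\nu=\mu^+$, $\theta=\lambda_0$ and $|\mathcal N|=|\mathcal B|=\lambda_0$. Consider the models $M_\xi(\lambda)$ for $\xi<2^{\lambda_0}=2^\lambda$. Each has size $\lambda$.

Let $f:M_\xi(\lambda)\to M_\zeta(\lambda)$ be an isomorphism. Closing under $f$, $f^{-1}$ and supports in $\omega$ steps gives $u\subseteq\lambda$ with $|u|\le\lambda_0$ and $f[M_\xi(u)]=M_\zeta(u)$. Hence $M_\xi(\gamma)\cong M_\zeta(\gamma)$, where $\gamma=\operatorname{otp}(u)<\lambda_0^+$.

These two models have size $\lambda_0$. For fixed $\xi$ and $\gamma$, Proposition 5.1 allows at most $\lambda_0$ such indices $\zeta$. So each isomorphism class contains at most $\lambda_0^+\le\lambda$ indices, and there are $2^\lambda$ classes.

**Case 2: $\lambda=\mu^+$.** Here $\mu$ is singular, so $\mu>\kappa$. Take pairwise unlinked orders $X_\xi$ of size $\mu$, for $\xi<2^\mu=2^\lambda$, from Lemma 3.1(3). Put
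$$Y_\xi=\lambda\times X_\xi^*,\qquad Q_\xi=(\kappa\times X_\xi^*)^{(\omega)}.$$
The *level* of a point is its coordinate in $\lambda$. Every small $v\subseteq Y_\xi$ embeds in $\kappa\times X_\xi^*$, so $v\times Q_\xi$ embeds in $Q_\xi$. It suffices to show that no three of the models $M(Y_\xi\times Q_\xi)$ are isomorphic.

Suppose $M$ has three such presentations with distinct indices, relabelled $j=0,1,2$. In each, the submodels on the levels below $\delta$, for $\delta<\lambda$, form a continuous chain of sets of size at most $\mu$ with union $M$. These chains agree on a club. Fix $\delta$ of cofinality $\kappa$ at which all three give the same set $A$.

In presentation $0$, choose $t$ of level above $\delta$, and put $\bar a=\bar a_t$ and $\bar b=\bar b_t$. For each $j$, choose a small $v_j\subseteq Y_j$ with $\bar a\bar b$ in $M(v_j\times Q_j)$, taking $v_0=\{t\}$. Choose $\beta<\delta$ above all levels below $\delta$ that occur in the $v_j$. Put
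$$L_j=[\beta,\delta)\times X_j^*,\qquad R_j=\{\delta\}\times X_j^*.$$

Apply Lemma 4.1 in presentation $j$, sliding the part of $v_j\times Q_j$ at levels $\ge\delta$ and fixing the rest. This gives images $\bar a^j_y,\bar b^j_y$ of $\bar a,\bar b$ for $y\in L_j+R_j$.

For $y\in L_j$ these images lie in $A$. For $y\in R_j$ the sliding map extends by the identity on all levels below $\delta$. Therefore, for $y\in R_j$ and $\bar f$ from $A$,
$$\rho(\bar a^j_y,\bar f)\iff\rho(\bar a,\bar f),\qquad \rho(\bar f,\bar b^j_y)\iff\rho(\bar f,\bar b).\tag{3}$$

Let $\varepsilon_j$ and $\eta_j$ be the values of $\rho(\bar a^j_y,\bar b)$ and $\rho(\bar a,\bar b^j_y)$, respectively, at the gap $L_j+R_j$. By (F3), $\varepsilon_0=1$ and $\eta_0=0$.

For $j\ne k$, let $F(r,y)$ be the truth value of $\rho(\bar a^j_r,\bar b^k_y)$. It is a step function in each variable. By (3), $F(\cdot,y)$ has value $\varepsilon_j$ at the gap for every $y\in R_k$. Likewise, $F(r,\cdot)$ has value $\eta_k$ at the gap for every $r\in R_j$. Since $X_j$ and $X_k$ are not linked, $\varepsilon_j=\eta_k$. Thus
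$$1=\varepsilon_0=\eta_1=\varepsilon_2=\eta_0=0,$$
a contradiction. This completes the proof of Theorem 1.1. ∎

## 7. The counterexamples

The construction uses torsors, in the spirit of Hart and Shelah [6]. Lemma 7.1 adapts the argument by which Erdős and Kakutani [7] split the complete graph on $\aleph_1$ into countably many forests.

If $\partial=\aleph_0$, let $\Lambda=\omega$ and $C_\alpha=[\alpha,\omega)$. Otherwise let $\Lambda=[\partial]^{<\omega}$ and $C_\alpha=\{i\in\Lambda:\alpha\in i\}$. In both cases the sets $C_\alpha$, $\alpha<\partial$, have nonempty finite intersections, and each $i\in\Lambda$ lies in only finitely many of them.

Let $J$ be the additive group of functions $\Lambda\to\mathbb F_2$ that vanish on some finite intersection of the $C_\alpha$. The constant function $1$ is not in $J$. Fix a subgroup $H\le J$.

For an infinite set $P$, let $G$ be the group of finitely supported functions $P\to\mathbb F_2$. Given $f:P^2\times\Lambda\to\mathbb F_2$, define a structure $A_H(P,f)$ as follows. Its universe is the disjoint union of the named sets
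$$P,\qquad V_i=P\times G,\quad W_i=P\times G\quad(i\in\Lambda),\qquad Z=P^2\times H.$$
Its vocabulary $\tau$ also contains:

- the graphs of the projections from $V_i,W_i$ to $P$, and from $Z$ to $P^2$;
- on each $V_i$ and $W_i$, the graph of the *toggle* operation $((s,g),p)\mapsto(s,g+1_{\{p\}})$, where $p\in P$;
- for each $h\in H$, the graph of translation by $h$ on $Z$;
- relations $R_i\subseteq V_i\times W_i\times Z$, consisting of the triples $((s,g),(t,g'),(s,t,h))$ with
$$g(t)+g'(s)+h(i)=f(s,t,i).$$

**Axiomatization.** Up to isomorphism, these structures are the models of a sentence $\psi_H\in L_{\chi^+,\omega}$, where $\chi=\partial+|H|$. The sentence says:

1. The named sets partition the universe, $P$ is infinite, and the projections are surjective functions.
2. The toggles are commuting involutions that preserve fibres. Any two points of a fibre differ by toggling a unique finite subset of $P$.
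3. $H$ acts simply transitively on each fibre of $Z$.
4. $R_i$ holds only of triples in $V_i\times W_i\times Z$ lying over some $s,t,(s,t)$. On such triples, toggling the first entry by $p$ changes the truth value exactly when $p=t$. Toggling the second changes it exactly when $p=s$. Translating the third by $h$ changes it exactly when $h(i)=1$.

Given a model of these axioms, choose a base point in each fibre, and put $f(s,t,i)=0$ exactly when $R_i$ holds of the corresponding base points. This identifies the model with $A_H(P,f)$.

**The order property.** Let
$$\varphi(\bar v\bar w;\bar v'\bar w')=\exists z\bigwedge_{i\in\Lambda}R_i(v_i,w'_i,z).$$
For $s\in P$, let $\bar a_s$ list the points $(s,0)$ of all the $V_i$ and $W_i$. Then $\varphi(\bar a_s,\bar a_t)$ holds exactly when $f(s,t,\cdot)\in H$. Let $P$ be any infinite ordinal, and let $f(s,t,\cdot)$ be constantly $0$ for $s<t$ and constantly $1$ otherwise. Then $\varphi$ defines the order of $P$ on these tuples.

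**Lemma 7.1.** *Suppose that $|P|\le\partial^+$, and that $f(s,t,\cdot)\,1_{\Lambda\setminus C_\alpha}\in H$ for all $s,t,\alpha$. Then $A_H(P,f)\cong A_H(P,0)$.*

*Proof.* We may assume that $P$ is an ordinal at most $\partial^+$. Choose injections $e_t:t+1\to\partial$ for $t\in P$. Put $C_{s,t}=C_\alpha$, where $\alpha=e_{\max(s,t)}(\min(s,t))$. Let
$$h_{s,t}=f(s,t,\cdot)\,1_{\Lambda\setminus C_{s,t}}\in H.$$
Define $g_{s,i}(t)=f(s,t,i)$ if $t<s$ and $i\in C_{s,t}$, and $g_{s,i}(t)=0$ otherwise. Define $g'_{t,i}(s)=f(s,t,i)$ if $s\le t$ and $i\in C_{s,t}$, and $g'_{t,i}(s)=0$ otherwise.

Each $i$ lies in finitely many $C_\alpha$, and the maps $e_t$ are injective. Hence $g_{s,i},g'_{t,i}\in G$. Moreover,
$$f(s,t,i)=g_{s,i}(t)+g'_{t,i}(s)+h_{s,t}(i).$$
Translating the fibres of $V_i,W_i,Z$ by $g_{s,i},g'_{t,i},h_{s,t}$, respectively, gives the isomorphism. ∎

**Proof of Theorem 1.2.** For (1) and (3), take $H=J$. Then every $f$ satisfies the condition of Lemma 7.1, so a model with $|P|\le\partial^+$ is determined by $|P|$.

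If $\partial=\aleph_0$, then $J$ is countable and $|A_J(P,f)|=|P|$. This proves (1). If $2^\partial=\partial^+$, then $\psi_J\in L_{\partial^{++},\omega}$, and there are at most $\partial$ possible values of $|P|\le\partial^+$. This proves (3).

For (2), let $H$ be generated by the functions $1_{\Lambda\setminus C_\alpha}$, so that $|H|\le\partial$. Obtain $\tau_1$ by adding $\partial$ constants and functions that choose a base point in each fibre. Let $\psi$ extend $\psi_H$ by saying that the constants are distinct elements of $P$, and that the function $f(s,t,i)$ defined by the base points does not depend on $i$.

The ordered examples above, with $|P|\ge\partial$, expand to models of $\psi$, so $\psi$ has the order property. Every $\tau$-reduct of a model of $\psi$ has size $|P|$, and its $f$ satisfies the condition of Lemma 7.1. Hence there is exactly one reduct, up to isomorphism, in each of the cardinalities $\partial$ and $\partial^+$. ∎

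**Proof of Corollary 1.3.** If $\lambda\ge\partial^{++}$, use Theorem 1.1 and Lemma 6.1. Otherwise $\lambda\in\{\partial,\partial^+\}$, and Theorem 1.2(2) gives a counterexample. ∎

## References

1. S. Shelah, *General non-structure theory*, arXiv:1011.3576, version dated January 12, 2016. Later revised as *General non-structure theory and constructing from linear orders*, arXiv:2305.02003.
2. S. Shelah, *Universal classes*, in *Classification Theory (Chicago, 1985)*, Lecture Notes in Math. 1292, Springer, 1987, 264–418.
3. R. Grossberg and S. Shelah, *On the number of nonisomorphic models of an infinitary theory which has the infinitary order property. Part A*, J. Symbolic Logic 51 (1986), 302–322.
4. S. Shelah, *Classification Theory and the Number of Non-Isomorphic Models*, 2nd ed., North-Holland, 1990.
5. S. Shelah, *The generalized continuum hypothesis revisited*, Israel J. Math. 116 (2000), 285–321.
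6. B. Hart and S. Shelah, *Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$*, Israel J. Math. 70 (1990), 219–235.
7. P. Erdős and S. Kakutani, *On non-denumerable graphs*, Bull. Amer. Math. Soc. 49 (1943), 457–461.
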